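\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\def\proof{\par\noindent{\bf Proof:}\ \ }
\def\qed{~\hfill$\square$\medbreak}

\def\C{{\mathbb C}} \def\R{{\mathbb R}} \def\N{{\mathbb N}}
\def\fa{{\mathfrak a}} \def\fb{{\mathfrak b}} \def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}} \def\fk{{\mathfrak k}} \def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}} \def\fq{{\mathfrak q}}
\def\aq{\fa_{\rm q}} \def\aP{\fa_{P{\rm q}}} \def\aQ{\fa_{Q{\rm q}}}
\def\aR{\fa_{R{\rm q}}} \def\saP{{}^*\fa_{P{\rm q}}}
\def\spX{{\rm X}} \def\DX{{\mathbb D}(\spX)}
\def\cP{{\cal P}_\sigma} \def\cG{{\cal G}} \def\QW{{}^Q{\cal W}}
\def\Eglob{{\cal E}_Q(\spX_+:\tau:\Omega:\delta)_{\rm glob}}
\def\Cep{C^{\rm ep}(\spX_+:\tau)}
\def\Exp{{\rm Exp}} \def\Ad{{\rm Ad}} \def\End{{\rm End}}
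\def\Re{{\rm Re}\,} \def\Im{{\rm Im}\,}
\def\inp#1#2{\langle#1,#2\rangle}

\begin{document}
\title{A short proof of the vanishing theorem for families\\
of eigenfunctions on a reductive symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the vanishing theorem of van den Ban and
Schlichtkrull, by which a holomorphic family of generalized eigenfunctions
on a reductive symmetric space is determined by one asymptotic coefficient.
The only invariant differential operator used is the Casimir operator.
The theory of the discrete series, on which the original proof relies,
is replaced by the Wronskian identity for an ordinary differential equation.
\end{abstract}

\tableofcontents

\section*{Introduction}
Linear relations among the Eisenstein integrals of a reductive symmetric
space $\spX=G/H$ can be induced from relations on spaces of lower split
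rank. This principle, due to van den Ban and Schlichtkrull \cite{BS},
enters their proofs of the Fourier inversion formula \cite{BSfi}, the
Plancherel formula \cite{BSpl} and the Paley--Wiener theorem \cite{BSpw};
see \cite{Bsurvey} for a survey. It rests on the main result of \cite{BS},
the vanishing theorem (\cite{BS}, Thm.\ 9.10). The purpose of this paper is
to prove that theorem by elementary means.

The proof in \cite{BS}, which is the only one known to us, uses the whole
algebra $\DX$ of invariant differential operators. It has three main
ingredients. The first is a radial decomposition of these operators along
arbitrary parabolic subgroups, from which it is deduced that $\DX$ preserves
the class of families under consideration (Props.\ 4.10, 7.6 and 8.3). The
second is an inductive reduction to joint eigenfunctions, whose leading
exponents are related to the infinitesimal character (Lemma 5.5). The third
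is the countability of the set of exponents of the discrete series
(Lemma 5.8). This step depends on the results of \cite{B87} on square
integrability and the Schwartz space, and on a finiteness theorem
from \cite{B87b}.

None of these ingredients is needed below. We use the explicit radial part
of the Casimir operator, and the fact that a decaying eigenfunction of a
symmetric ordinary differential operator has a real eigenvalue. Generalized
eigenfunctions are treated directly. We take for granted only the structure
theory of $G/H$ and the value of the Harish-Chandra homomorphism at the
Casimir operator. From \cite{BS} we use definitions, but no results.

Several ideas are borrowed. The plan of moving an exponent by simple
reflections, each step being a problem in split rank one, is that of
\cite{BS}, Sect.\ 9. Our Lemmas \ref{l:dominant} and \ref{l:cross} take the
place of Lemmas 9.11 and 9.13 there, and the elementary Lemmas
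\ref{l:unique}, \ref{l:regroup} and \ref{l:generic} are weak forms of results
in Sects.\ 1, 3 and 6 of that paper. Expanding the radial Casimir operator
in a power series goes back to Harish-Chandra \cite{HCsf}; for $G/H$ see
\cite{BSexp}. Green's formula for this operator in rank one is familiar from
the proof of the Maass--Selberg relations in \cite{HCIII}. To deduce
uniqueness from the reality of eigenvalues is a classical device in the
theory of Eisenstein series, see for instance \cite{CdV}. Our contribution
is to show that these tools suffice for the vanishing theorem in its full
generality.

We now describe the result and the course of the proof. Let $Q$ be a
$\sigma$-parabolic subgroup, and let $\Omega$ be a connected open subset of
$(\aQ^*)_\C$ which is unbounded in the directions of the roots of $Q$. We
consider spherical functions $f_\lambda$, $\lambda\in\Omega$, defined on the
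dense open subset $\spX_+$ of $\spX$. On each Weyl chamber $f_\lambda$ is
given by a series with exponents $s\lambda-\rho+\eta$, where $s$ is in the
Weyl group and $\eta$ is independent of $\lambda$, and with coefficients that
are holomorphic in $\lambda$. Certain coefficients of the expansions along
walls of codimension one are required to extend smoothly to the associated
spaces of split rank one. Finally, $f_\lambda$ is annihilated by a fixed
non-zero polynomial in $\omega-\inp\lambda\lambda$, where $\omega$ is the
Casimir operator. This last condition follows from the system of
differential equations imposed in \cite{BS}. The precise form of the
following statement is Theorem \ref{t:main}.

\medbreak\noindent
{\bf The vanishing theorem.\ }{\sl Such a family is zero as soon as
$\lambda-\rho_Q$ fails to be an exponent of $f_\lambda$ along $Q$, for all
$\lambda$ in some non-empty open set.}
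\medbreak

Sections \ref{s:series} and \ref{s:spherical} fix the notation for series and
for expansions along walls. In Section \ref{s:casimir} we show that a leading
coefficient along a parabolic subgroup $P$ satisfies a differential equation
for the Casimir operator of $M_P$, and we prove the lemma on real
eigenvalues. The families are introduced in Section \ref{s:families}, and the
theorem is proved in Section \ref{s:vanishing}. There we select a chamber and
an exponent $s\lambda-\rho+\eta$ on it, with $s\aQ^+$ as close to the chamber
as possible. If a wall separates the two, we obtain in split rank one a real
eigenvalue which is a non-constant polynomial in $\lambda$, and this is
absurd. If not, then the Casimir equation forces $\eta$ to vanish on $s\aQ$,
and the excluded exponent occurs.

\section{Convergent series on a chamber}
\label{s:series}
Let $\fa$ be a real and $V$ a complex linear space, both of finite dimension.
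Let $\Delta=\{\alpha_1,\dots,\alpha_l\}\subset\fa^*$ be linearly independent,
and let $C\subset\fa$ be the cone on which all $\alpha_i$ are positive. For
$\zeta,\zeta'\in\fa_\C^*$ we write $\zeta\preceq\zeta'$ if
$\zeta'-\zeta\in\N\Delta$. A subset of $\fa^*_\C$ is called
{\em $\Delta$-bounded} if it lies in $S-\N\Delta$ for some finite set $S$. If
it is non-empty, it then has a $\preceq$-maximal element.

By a {\em neat series} on $C$ we mean a series
\begin{equation}\label{e:series}
u(X)=\sum_{\zeta\in\fa_\C^*}e^{\zeta(X)}q_\zeta(X)
\end{equation}
with the following properties. The $q_\zeta$ are $V$-valued polynomials of
bounded degree; the set of {\em exponents} $\{\zeta\mid q_\zeta\neq0\}$ is
$\Delta$-bounded; and $\sum\|q_\zeta\|e^{\Re\zeta(X)}<\infty$ for all
$X\in C$, where $\|\cdot\|$ is any norm on the polynomials. These are the
neatly convergent exponential polynomial series of \cite{BS}, Defs.\ 1.1
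and 1.2. Neat series on a translate of $C$ are defined likewise, and are
reduced to the above by a shift of the variable.

Equivalently, (\ref{e:series}) is a finite sum of expressions
$$
e^{\zeta(X)}\,r(X)\,h(e^{-\alpha_1(X)},\dots,e^{-\alpha_l(X)}),
$$
with $r$ a scalar polynomial and $h$ a $V$-valued power series converging on
the unit polydisc. Hence a neat series may be differentiated, and multiplied
by $\End(V)$-valued power series of this kind, term by term.

\begin{lemma}\label{l:unique}
Let $u$ be the sum of the neat series (\ref{e:series}).
\begin{enumerate}
\item[\rm(a)] If $X\in C$ and $\Re\zeta(X)<c$ for all exponents $\zeta$, then
$u(tX)=o(e^{ct})$ as $t\to\infty$.
\item[\rm(b)] If $u=0$, then all $q_\zeta$ are zero.
\end{enumerate}
\end{lemma}

\proof
We may assume that there are exponents. For $X\in C$, only finitely many of
them have $\Re\zeta(X)$ above a given number. Let $c_0$ be the maximum of
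$\Re\zeta(X)$. The convergence at $X$ gives $u(tX)=O(t^de^{c_0t})$ for
$t\geq1$, with $d$ a bound for the degrees. This proves (a).

By avoiding countably many proper algebraic subsets, we can choose $X\in C$
so that the numbers $\zeta(X)$ are distinct and $q_\zeta(X)\neq0$ for all
exponents. Let $k$ be the highest degree of $t\mapsto q_\zeta(tX)$ among
those with $\Re\zeta(X)=c_0$. By (a), applied to the other terms,
$t^{-k}e^{-c_0t}u(tX)$ differs by $o(1)$ from a non-zero trigonometric
polynomial. The latter does not tend to zero, so $u\neq0$.
\qed

\section{Spherical functions and their expansions}
\label{s:spherical}
Our notation is close to that of \cite{BS}. For the structure theory recalled
here, see \cite{B88}, Sects.\ 1 and 2, or \cite{HS}, Part II.

Let $G$ be a real reductive group of Harish-Chandra's class, with an
involution $\sigma$ and a commuting Cartan involution $\theta$. Let $H$ be
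open in $G^\sigma$, and put $K=G^\theta$ and $\spX=G/H$. The eigenspace
decompositions for $\theta$ and $\sigma$ are
$\fg=\fk\oplus\fp=\fh\oplus\fq$. We fix a symmetric bilinear form $B$ on
$\fg$, invariant under $\Ad(G)$, $\theta$ and $\sigma$, for which
$\inp XY=-B(X,\theta Y)$ is positive definite.

Let $\aq$ be maximal abelian in $\fp\cap\fq$, let $\Sigma$ be its root system
in $\fg$, and let $W=N_K(\aq)/Z_K(\aq)$ be the Weyl group. The image of
$N_K(\aq)\cap H$ in $W$ is called $W_{K\cap H}$. The inner product is
transferred to $\aq^*$ and extended bilinearly to $(\aq^*)_\C$. One has
$G=K\exp(\aq)H$, and $\spX_+=K\exp(\aq^{\rm reg})H$ is open and dense
in $\spX$.

Let $\cP$ be the set of $\sigma\theta$-stable parabolic subgroups
$P=M_PA_PN_P$ that contain $\exp\aq$. These groups correspond bijectively to
the facets $\aP^+$ into which the root hyperplanes divide $\aq$, and
$R\subset P$ if and only if $\aP^+$ lies in the closure of $\aR^+$. The
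chambers correspond to the set $\cP^{\rm min}$ of minimal elements, and the
facets of codimension one to a set denoted by $\cP^1$. The action of $s\in W$
on $\cP$ is written $P\mapsto sP$.

For $P\in\cP$, let $\aP$ be the span of $\aP^+$ and $\saP$ its orthocomplement
in $\aq$. The duals of both are viewed as subspaces of $\aq^*$, and we
abbreviate
$$
\zeta|_P=\zeta|_{\aP}.
$$
All points of $\aP^+$ have the same stabilizer $W_P$ in $W$. Let $\Sigma(P)$
and $\Sigma_P$ consist of the roots that are positive, respectively zero, on
$\aP^+$. The half sum $\rho_P$ of $\Sigma(P)$, with multiplicities, vanishes
on $\saP$, and $\rho_R|_P=\rho_P$ if $R\subset P$.

Let $R\in\cP^{\rm min}$ be contained in $P$, and let $\Delta(R)$ be the set of
simple roots of $\Sigma(R)$. The roots in $\Delta(R)\setminus\Sigma_P$ have
linearly independent restrictions to $\aP$. These form a set $\Delta_r(P)$
which is independent of $R$, and which defines the cone $\aP^+$ and an
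ordering $\preceq$ on $(\aP^*)_\C$. By the linear independence,
\begin{equation}\label{e:fiber}
\begin{array}{c}
\mbox{if $E$ is $\Delta(R)$-bounded and $\xi\in(\aP^*)_\C$, then}\\[2pt]
\mbox{$\{\zeta\in E\mid\zeta|_P=\xi\}$ is $(\Delta(R)\cap\Sigma_P)$-bounded.}
\end{array}
\end{equation}
The set $\Delta(R)\cap\Sigma_P$ defines a chamber ${}^*C_R$ for $\Sigma_P$ in
$\saP$. All chambers arise in this way; their union is $\saP^{\rm reg}$.

Let $(\tau,V_\tau)$ be a finite dimensional continuous representation of $K$,
equipped with an invariant Hermitian inner product $(\cdot\,|\,\cdot)$. A
$V_\tau$-valued function $F$ is {\em spherical} if $F(kx)=\tau(k)F(x)$. Let
$\Cep$ be the space of smooth spherical functions $F$ on $\spX_+$ such that,
for each $R\in\cP^{\rm min}$, the function $F\circ\exp$ is the sum of a neat
series on $\aR^+$. The coefficients of this series are denoted by
$q_\zeta(R\,|\,F)$ and its set of exponents by $\Exp(R\,|\,F)$.

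\begin{lemma}\label{l:regroup}
Let $F\in\Cep$ and $P\in\cP$. For each $U\in\saP^{\rm reg}$ there is a unique
neat series in $X$, on a translate of $\aP^+$, such that
$$
F(\exp(U+X))=\sum_{\xi}e^{\xi(X)}q_\xi(P\,|\,F,X,U).
$$
If $R\subset P$ is minimal and $X\in\aP$, then
\begin{equation}\label{e:regroup}
q_\xi(P\,|\,F,X,U)=\sum_{\zeta|_P=\xi}e^{\zeta(U)}q_\zeta(R\,|\,F,U+X),
\qquad(U\in{}^*C_R),
\end{equation}
and this is a neat series in $U$. The set $\Exp(P\,|\,F)$ of those $\xi$ for
which $q_\xi(P\,|\,F)$ is not identically zero is the union of the sets
$\Exp(R\,|\,F)|_P$, over all minimal $R\subset P$.
\end{lemma}

\proof
For $U\in{}^*C_R$, the $X\in\aP$ with $U+X\in\aR^+$ form a translate of
$\aP^+$. Evaluate the series of $F$ on $\aR^+$ at $U+X$, and group the terms
according to $\zeta|_P$. This gives both series. Their neatness follows from
(\ref{e:fiber}) and the finiteness of
$\sum\|q_\zeta\|e^{\Re\zeta(U+X)}$. Uniqueness holds by Lemma
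\ref{l:unique}(b). The $\zeta$ in (\ref{e:regroup}) have distinct restrictions
to $\saP$, so the same lemma gives the last assertion.
\qed

The vanishing theorem is phrased in terms of an additional element
$v\in N_K(\aq)$. Put $\spX_{P,v}=M_P/M_P\cap vHv^{-1}$. The points
$m=k\exp U$, with $k\in K\cap M_P$ and $U\in\saP^{\rm reg}$, form a dense open
subset of this space. For such $m$, the coefficients $q_\xi(P,v\,|\,F,X,m)$
of \cite{BS} are by definition those of the expansion of
$X\mapsto F(m\exp(X)v)$, and $\Exp(P,v\,|\,F)$ is the set of $\xi$ for which
they do not vanish identically. As $F$ is spherical,
$$
q_\xi(P,v\,|\,F,X,k\exp U)=
\tau(kv)\,q_{v^{-1}\xi}(v^{-1}P\,|\,F,v^{-1}X,v^{-1}U),
$$
and hence
\begin{equation}\label{e:v}
\Exp(P,v\,|\,F)=v\,\Exp(v^{-1}P\,|\,F).
\end{equation}
The left-hand side is unchanged if $v$ is multiplied on the right by an
element of $N_K(\aq)\cap H$, and the right-hand side depends only on $W_Pv$.
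Thus (\ref{e:v}) depends only on the class of $v$ in
$W_P\backslash W/W_{K\cap H}$.

The function $F$ is {\em asymptotically global} along $(P,v)$ at $\xi$ if
$q_\xi(P,v\,|\,F,X,\cdot)$ extends smoothly to $\spX_{P,v}$ for every
$X\in\aP$. We need this notion for $v=e$ only. Let $\cG_P$ be the space of
functions $U\mapsto\Phi(\exp U)$ on $\saP$, where $\Phi$ is smooth on all of
$\spX_{P,e}$ and spherical for $K\cap M_P$. We identify these functions with
their restrictions to $\saP^{\rm reg}$. Then asymptotic globality along
$(P,e)$ at $\xi$ says that $q_\xi(P\,|\,F,X,\cdot)\in\cG_P$ for all $X$.

\section{The Casimir operator along walls}
\label{s:casimir}
Let $\omega\in U(\fg)$ be the Casimir element of $B$, acting on functions on
$\spX$ by differentiation from the right. Choose a positive system for
$\Sigma$, and an orthonormal basis $Z_1,\dots,Z_n$ for the sum of the positive
root spaces, with $Z_j\in\fg_{\beta_j}$ and $\sigma\theta Z_j=\epsilon_jZ_j$,
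$\epsilon_j=\pm1$. Let $\fm_1$ be the centralizer of $\aq$ in $\fg$, and let
$(Y_i)$ be an orthonormal basis for $\fm_1\cap\fk\cap\fq$. The endomorphisms
$$
T_0=-\sum_i\tau(Y_i)^2,\qquad T_j=\tau(Z_j+\theta Z_j)^2\quad(1\leq j\leq n)
$$
of $V_\tau$ are Hermitian. For $\beta\in\aq^*$, let $X_\beta\in\aq$ be the dual
vector and $\partial_\beta$ the derivative along $X_\beta$. The Laplacian of a
subspace $\fa\subset\aq$ is denoted by $\nabla^2_\fa$. We put
$$
D_j=\frac{\sinh(2\beta_j)\,\partial_{\beta_j}+\epsilon_jT_j}
{\cosh(2\beta_j)-\epsilon_j},
$$
and define operators on $\aq^{\rm reg}$ and $\saP^{\rm reg}$, respectively, by
\begin{equation}\label{e:L}
L=\nabla^2_{\aq}+T_0+\sum_{j=1}^nD_j,\qquad
L_P=\nabla^2_{\saP}+T_0+\sum_{j:\ \beta_j\in\Sigma_P}D_j.
\end{equation}
The following formula is well known, see \cite{BSexp}. We include the
computation.

\begin{lemma}\label{l:radial}
If $F$ is smooth and spherical on $\spX_+$, then
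$(\omega F)\circ\exp=L(F\circ\exp)$ on $\aq^{\rm reg}$. Moreover,
$L_P\cG_P\subset\cG_P$ for every $P\in\cP$.
\end{lemma}

\proof
The element $\omega$ is the sum of the Casimir element of $\fm_1$ and the
elements $c_j=-(Z_j\,\theta Z_j+\theta Z_j\,Z_j)$. Since
$\fm_1=\aq\oplus(\fm_1\cap\fk\cap\fq)\oplus(\fm_1\cap\fh)$, and $U(\fg)\fh$
annihilates $F$, the first of these contributes $\nabla^2_{\aq}+T_0$.

We drop the index $j$. Then $[Z,\theta Z]=-X_\beta$ and
$Z+\epsilon\theta Z\in\fh$, so that modulo $U(\fg)\fh$,
$$
Z^2\equiv-\epsilon Z\,\theta Z=\tfrac\epsilon2(c+X_\beta),\qquad
(\theta Z)^2\equiv-\epsilon\,\theta Z\,Z=\tfrac\epsilon2(c-X_\beta).
$$
Let $a=\exp X$ with $X\in\aq^{\rm reg}$. Squaring
$\Ad(a^{-1})(Z+\theta Z)=e^{-\beta(X)}Z+e^{\beta(X)}\theta Z$ gives
$$
\epsilon\,[\Ad(a^{-1})(Z+\theta Z)]^2\equiv
(\cosh2\beta(X)-\epsilon)\,c-\sinh(2\beta(X))\,X_\beta.
$$
Applied to $F$ at $a$, the left-hand side yields $\epsilon TF(a)$. Hence $c_j$
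contributes $D_j$.

The algebra $\fm_P$ is the sum of $\saP$, $\fm_1\cap\fk\cap\fq$, a subspace of
$\fm_1\cap\fh$, and the root spaces for $\Sigma_P$. By the same computation
its Casimir element has radial part $L_P$. That element preserves the smooth
spherical functions on $\spX_{P,e}$, whence the second assertion.
\qed

\begin{lemma}\label{l:leading}
Let $F\in\Cep$ satisfy $p(\omega)F=0$, with $p$ a polynomial. Let $P\in\cP$,
and let $\xi$ be a maximal element of $\Exp(P\,|\,F)$. Then some non-zero
linear combination $\varphi$ of the functions $q_\xi(P\,|\,F,X,\cdot)$,
$X\in\aP$, satisfies
\begin{equation}\label{e:leading}
p\big(L_P+\inp{\xi}{\xi+2\rho_P}\big)\,\varphi=0
\quad\mbox{on }\ \saP^{\rm reg}.
\end{equation}
\end{lemma}

\proof
Let $R\subset P$ be minimal. On $\aR^+$ we have, with
$\beta=\pm\beta_j\in\Sigma(R)$ and $x=\epsilon_je^{-2\beta}$,
\begin{equation}\label{e:Dj}
D_j=\partial_\beta+\frac{2x}{1-x}\,\partial_\beta+\frac{2x}{(1-x)^2}\,T_j.
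\end{equation}
Hence $L$ acts term by term on neat series. Call $\zeta|_P$ the weight of a
term $e^\zeta q_\zeta$, and put
$$
L^0=L_P+\nabla^2_{\aP}+2\partial_{\rho_P}.
$$
By (\ref{e:Dj}), $L^0$ preserves weights, whereas $L-L^0$ lowers them
strictly. No term of $F\circ\exp$ has weight strictly above $\xi$. Therefore
the terms of weight $\xi$ in $p(L)(F\circ\exp)$ add up to
$p(L^0)[e^{\xi}q_\xi(P\,|\,F)]$, and this sum is zero by Lemmas \ref{l:radial}
and \ref{l:unique}(b). Since $R$ is arbitrary,
$$
p\big(L_P+\inp{\xi}{\xi+2\rho_P}+N\big)\,q_\xi(P\,|\,F,X,U)=0,
\qquad(U\in\saP^{\rm reg}),
$$
as an identity of polynomials in $X$. Here
$N=\nabla^2_{\aP}+2\partial_{\xi+\rho_P}$ lowers the degree in $X$. We can
thus take for $\varphi$ any non-zero coefficient of a monomial of top degree
in $X\mapsto q_\xi(P\,|\,F,X,\cdot)$. By interpolation, a coefficient of a
polynomial is a linear combination of its values.
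\qed

Now let $P\in\cP^1$. We fix a unit vector $U_0\in\saP$, use the coordinate
$t\mapsto tU_0$ on this line, and put
$r=\frac12\sum_{\beta_j\in\Sigma_P}|\beta_j(U_0)|$.

\begin{lemma}\label{l:real}
Let $\varphi\in\cG_P$ be non-zero, and assume that $\varphi$ and all its
derivatives are $o(e^{-r|t|})$ as $t\to\pm\infty$. If $p$ is a non-zero
polynomial with $p(L_P)\varphi=0$, then $p$ has a real root.
\end{lemma}

\proof
By Lemma \ref{l:radial} and (\ref{e:Dj}), $L_P$ preserves the space of
functions in $\cG_P$ with the stated decay. Apply the linear factors of
$p(L_P)$ to $\varphi$ one at a time, and keep the last non-zero result. We may
then assume that $L_P\varphi=z\varphi$, with $z$ a root of $p$.

The function
$$
J(t)=\prod_{j:\ \beta_j\in\Sigma_P}
\big(\cosh(2t\beta_j(U_0))-\epsilon_j\big)^{1/2}
$$
is continuous on $\R$, smooth and positive for $t\neq0$, and $O(e^{2r|t|})$.
By (\ref{e:L}),
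$$
L_P\varphi=J^{-1}(J\varphi')'+T(t)\varphi,\qquad(t\neq0),
$$
with $T(t)$ Hermitian. Consider the Wronskian
$w=J\,\Im(\varphi'\,|\,\varphi)$. It tends to $0$ at $\pm\infty$, and it is
continuous on all of $\R$ because $\varphi$ is smooth at $0$. For $t\neq0$,
$$
w'=(\Im z)\,J\,\|\varphi\|^2.
$$
Thus $w$ is monotone, hence zero, and it follows that $\Im z=0$.
\qed

\section{Families and generic parameters}
\label{s:families}
Let $Q\in\cP$, and let $\Omega\subset(\aQ^*)_\C$ be non-empty, connected and
open.

\begin{defi}\label{d:family}
A family $f=(f_\lambda)_{\lambda\in\Omega}$ of functions in $\Cep$ is called
admissible if the following holds for some finite set
$Y\subset({}^*\aQ^*)_\C$.
\begin{enumerate}
\item[\rm(a)] For each $R\in\cP^{\rm min}$, the series of $f_\lambda\circ\exp$
on $\aR^+$ is
$$
\sum_{s\in W/W_Q}\ \sum_{\eta\in sW_QY-\N\Delta(R)}
e^{(s\lambda-\rho_R+\eta)(X)}\,q_{R,s,\eta}(\lambda,X),
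$$
where the $q_{R,s,\eta}$ are holomorphic in $\lambda\in\Omega$ and polynomial
of bounded degree in $X$.
\item[\rm(b)] There is a non-zero polynomial $p$ such that
$p(\omega-\inp\lambda\lambda)f_\lambda=0$ for all $\lambda\in\Omega$.
\item[\rm(c)] There is a dense open set $\Omega_0\subset\Omega$ with the
following property. If $\lambda\in\Omega_0$, $s\in W$, $P\in\cP^1$ and
$s\aQ\not\subset\aP$, then $f_\lambda$ is asymptotically global along $(P,e)$
at every element of $(s\lambda+sW_QY)|_P-\rho_P-\N\Delta_r(P)$.
\end{enumerate}
\end{defi}

The theorem of \cite{BS} concerns a space $\Eglob$ of families, defined by
three requirements (\cite{BS}, Defs.\ 7.1, 9.1 and 9.5). The first prescribes
the expansions of $f_\lambda(mav)$ along minimal parabolic subgroups; for
$m=v=e$ it gives (a). Another is that (c) holds along $(P,v)$ for all
$v\in N_K(\aq)$. (The dense open set may there depend on $s$ and $P$; we take
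the intersection of these finitely many sets.)

The remaining requirement is a system of differential equations. Let
$\fb\supset\aq$ be maximal abelian in $\fq$, and let ${}^*\fb_Q$ be the
orthocomplement of $\aQ$ in $\fb$. For $\nu\in\fb_\C^*$, let
$I_\nu\subset\DX$ be the kernel of the character $\gamma(\,\cdot:\nu)$ given by
the Harish-Chandra homomorphism. The parameter $\delta$ is a finitely
supported function $({}^*\fb_Q^*)_\C\to\N$, and $f_\lambda$ is required to be
annihilated by the ideal $\prod_\nu(I_{\nu+\lambda})^{\delta(\nu)}$.

\begin{lemma}\label{l:compare}
For any $\delta$, the families in $\Eglob$ are admissible.
\end{lemma}

\proof
Only (b) remains to be checked. The function $\nu\mapsto\gamma(\omega:\nu)$ on
$\fb^*_\C$ equals $B(\nu,\nu)$ plus a constant; see \cite{HS}, Part II,
Lecture 4. Since ${}^*\fb_Q$ is $B$-orthogonal to $\aQ$, it follows that
$\omega-\inp\lambda\lambda-\gamma(\omega:\nu)\in I_{\nu+\lambda}$ for
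$\nu\in({}^*\fb_Q^*)_\C$. Take
$p(z)=\prod_\nu(z-\gamma(\omega:\nu))^{\delta(\nu)}$.
\qed

Let $f$ be admissible. For $R\in\cP^{\rm min}$ and $s\in W$ we put
$$
E(R,s)=\{\eta\in sW_QY-\N\Delta(R)\mid q_{R,s,\eta}\not\equiv0\}.
$$
This set depends on $s$ through $sW_Q$, and it lies in the countable additive
group $\Gamma$ generated by $WY$ and $\Sigma$. We also fix an element
$\mu\in\aQ^*$ with $X_\mu\in\aQ^+$. Its stabilizer in $W$ is $W_Q$.

\begin{lemma}\label{l:generic}
The $\lambda\in\Omega_0$ with the following two properties are dense in
$\Omega$.
\begin{enumerate}
\item[\rm(a)] If $P\in\cP^{\rm min}\cup\cP^1$, $s,t\in W$ and
$(t\lambda-s\lambda)|_P\in\Gamma|_P$, then $t\in W_PsW_Q$.
\item[\rm(b)] $\Exp(R\,|\,f_\lambda)=\bigcup_{s\in W}(s\lambda-\rho_R+E(R,s))$
for every $R\in\cP^{\rm min}$.
\end{enumerate}
\end{lemma}

\proof
Two vectors with the same length and the same projection onto a hyperplane
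are equal or mirror images. Hence, for $P$ as in (a), $t\notin W_PsW_Q$
implies $(t\mu-s\mu)|_P\neq0$. It follows that (a) holds outside countably
many proper affine subspaces. We remove these, and also the sets
$\{\lambda\mid q_{R,s,\eta}(\lambda,\cdot)=0\}$ for $\eta\in E(R,s)$, which are
closed and nowhere dense since $\Omega$ is connected. What is left of
$\Omega_0$ is dense, by Baire's theorem. On it the exponents displayed in
Definition \ref{d:family}(a) are distinct, by (a) with $P=R$, and so (b)
holds.
\qed

These parameters $\lambda$ will be called {\em generic}.

\section{The vanishing theorem}
\label{s:vanishing}
The connected open set $\Omega$ is {\em $Q$-distinguished} if
$\sup_{\lambda\in\Omega}\Re\inp\lambda\alpha=\infty$ for each
$\alpha\in\Sigma(Q)$. Let $\QW\subset N_K(\aq)$ represent the double cosets
$W_Q\backslash W/W_{K\cap H}$. By Lemma \ref{l:compare}, the following result
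contains \cite{BS}, Thm.\ 9.10.

\begin{thm}{\rm(Vanishing theorem)}\label{t:main}
Let $f$ be an admissible family on a $Q$-distinguished set $\Omega$. Suppose
that
$$
\lambda-\rho_Q\notin\Exp(Q,v\,|\,f_\lambda)
$$
for all $v\in\QW$ and all $\lambda$ in a non-empty open set
$\Omega'\subset\Omega$. Then $f=0$.
\end{thm}

We first prove two lemmas. In both, $f$ is an arbitrary admissible family,
$R\in\cP^{\rm min}$ and $s\in W$. Both rest on Lemma \ref{l:leading}, applied
to $f_\lambda$ and a maximal exponent along some $P$ of the form
\begin{equation}\label{e:xi}
\xi=s\lambda|_P-\rho_P+\eta,
\end{equation}
with $\eta\in(\aP^*)_\C$ independent of $\lambda$. In view of Definition
\ref{d:family}(b), equation (\ref{e:leading}) then reads
\begin{equation}\label{e:chi}
\begin{array}{c}
p(L_P+\chi(\lambda))\,\varphi=0,\qquad\mbox{where}\\[4pt]
\chi(\lambda)=\inp{s\lambda|_P}{s\lambda|_P}-\inp\lambda\lambda
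+2\inp{s\lambda}\eta+\inp\eta\eta-\inp{\rho_P}{\rho_P}.
\end{array}
\end{equation}

\begin{lemma}\label{l:dominant}
If $R\subset sQ$ and $E(R,s)\neq\emptyset$, then
$s(\lambda-\rho_Q)\in\Exp(sQ\,|\,f_\lambda)$ for every generic $\lambda$.
\end{lemma}

\proof
Take $P=R$, and let $\eta$ be maximal in $E(R,s)$. For generic $\lambda$, the
element (\ref{e:xi}) is maximal in $\Exp(R\,|\,f_\lambda)$, by Lemma
\ref{l:generic}. In (\ref{e:chi}) we now have $L_P=T_0$, and $\varphi$ is a
non-zero vector in $V_\tau$. Hence $\chi(\lambda)$ is a root of $p$ minus an
eigenvalue of $T_0$. The polynomial $\chi$ thus takes finitely many values on
a dense subset of $\Omega$, and is constant. But
$\chi(\lambda)=2\inp{s\lambda}\eta+\mbox{const}$, so $\eta$ vanishes on $s\aQ$.
Therefore $\xi|_{sQ}=s(\lambda-\rho_Q)$, and this is an exponent along $sQ$ by
Lemma \ref{l:regroup}.
\qed

\begin{lemma}\label{l:cross}
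Let $\alpha\in\Delta(R)$, and assume that
$\inf_{\lambda\in\Omega}\Re\inp{s\lambda}\alpha=-\infty$. If $E(R,s)$ is
non-empty, then so is $E(R,s_\alpha s)\cup E(s_\alpha R,s)$.
\end{lemma}

\proof
Put $R'=s_\alpha R$ and $s'=s_\alpha s$, and suppose that
$E(R,s')=E(R',s)=\emptyset$. Let $P\in\cP^1$ correspond to the common wall of
the chambers of $R$ and $R'$. These two are the only minimal groups contained
in $P$, and $W_P=\{1,s_\alpha\}$. Let $U_0\in\saP$ be the unit vector with
$\alpha(U_0)>0$. Choose a maximal element $\eta$ of the non-empty
$\Delta_r(P)$-bounded set
$$
E(R,s)|_P\cup E(R',s')|_P.
$$
Let $\lambda$ be generic and define $\xi$ by (\ref{e:xi}). Since
$s'\lambda|_P=s\lambda|_P$, we have $\xi\in\Exp(P\,|\,f_\lambda)$ by Lemmas
\ref{l:generic}(b) and \ref{l:regroup}.

Let $R_1\in\{R,R'\}$, and consider an exponent
$\zeta=s_1\lambda-\rho_{R_1}+\eta_1$, with $\eta_1\in E(R_1,s_1)$, such that
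$\xi\preceq\zeta|_P$. By Lemma \ref{l:generic}(a) we may take
$s_1\in\{s,s'\}$. Our supposition and the maximality of $\eta$ then give
\begin{equation}\label{e:two}
(R_1,s_1)\in\{(R,s),(R',s')\}\qquad\mbox{and}\qquad\eta_1|_P=\eta.
\end{equation}
In particular, $\xi$ is maximal in $\Exp(P\,|\,f_\lambda)$. Lemma
\ref{l:leading} provides a non-zero solution $\varphi$ of (\ref{e:chi}). As
$\inp{s\lambda}\alpha$ is not constant, we have $s\aQ\not\subset\aP$. Moreover,
$\eta\in sW_QY|_P-\N\Delta_r(P)$. Hence $\varphi\in\cG_P$ by Definition
\ref{d:family}(c).

By (\ref{e:regroup}) and (\ref{e:two}), $\varphi(tU_0)$ is given on each half
line by a neat series in $|t|$. Since $s'\lambda(-U_0)=s\lambda(U_0)$, the
exponents are of the form
$$
\begin{array}{lll}
s\lambda(U_0)+(\eta_1-\rho_R)(U_0),&\eta_1\in E(R,s),&\mbox{for }t>0,\\[2pt]
s\lambda(U_0)+(\eta_1-\rho_{R'})(-U_0),&\eta_1\in E(R',s'),&\mbox{for }t<0,
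\end{array}
$$
with $\eta_1|_P=\eta$. By (\ref{e:fiber}), their real parts are at most
$\Re s\lambda(U_0)+c$, with $c$ independent of $\lambda$. The open set
$$
\Omega_1=\{\lambda\in\Omega\mid\Re s\lambda(U_0)+c<-r\}
$$
is non-empty by hypothesis. For generic $\lambda\in\Omega_1$, Lemma
\ref{l:unique}(a) shows that $\varphi$ and its derivatives decay as required
in Lemma \ref{l:real}. We conclude that $z-\chi(\lambda)$ is real for some
root $z$ of $p$.

Thus $\Im\chi$ takes finitely many values on a dense subset of $\Omega_1$,
hence on all of $\Omega_1$. By the open mapping theorem the polynomial $\chi$
is constant. This is a contradiction, for its quadratic part is
$-s\lambda(U_0)^2$.
\qed

\noindent{\bf Proof of Theorem \ref{t:main}:}\ \
Suppose that $f\neq0$. Among the pairs $(R,s)$ with $E(R,s)\neq\emptyset$,
choose one for which
$$
h(R,s)=\inp{\rho_R}{s\mu}
$$
is maximal. Assume that $\inp{s\mu}\alpha<0$ for some $\alpha\in\Delta(R)$.
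Then $-s^{-1}\alpha\in\Sigma(Q)$, and since $\Omega$ is $Q$-distinguished,
Lemma \ref{l:cross} applies. However, $\inp{\rho_R}\alpha>0$, so that
$$
h(R,s_\alpha s)=h(s_\alpha R,s)
=h(R,s)-2\,\frac{\inp{\rho_R}\alpha\inp{s\mu}\alpha}{\inp\alpha\alpha}>h(R,s),
$$
contrary to the choice of $(R,s)$.

Hence $sX_\mu$ lies in the closure of $\aR^+$, that is, $R\subset sQ$. Take a
generic $\lambda\in\Omega'$. By Lemma \ref{l:dominant} and (\ref{e:v}), we have
$\lambda-\rho_Q\in\Exp(Q,v\,|\,f_\lambda)$ for the element $v\in\QW$ that
represents $W_Qs^{-1}W_{K\cap H}$. This contradicts the hypothesis.
\qed

The induction of relations in \cite{BS} also uses a variant of the vanishing
theorem, Cor.\ 9.15 of that paper. It is a consequence of Lemma \ref{l:cross}
as well.

\begin{cor}
Let $f$ be an admissible family, with $\Omega$ dense in $(\aQ^*)_\C$. Let
$R\in\cP^{\rm min}$ and $s_1\in W$. Suppose that $\Exp(R,v\,|\,f_\lambda)$ is
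disjoint from $s_1\lambda+WY-\rho_R-\N\Delta(R)$, for all $v\in N_K(\aq)$ and
all $\lambda$ in a non-empty open subset of $\Omega$. Then $f=0$.
\end{cor}

\proof
Let $S$ be the set of $s\in W$ such that $E(wR,ws)\neq\emptyset$ for some
$w\in W$. Take such $s$ and $w$, and let $\alpha\in\Delta(R)$. If
$s^{-1}\alpha$ vanishes on $\aQ$, then $s_\alpha s\in sW_Q\subset S$. If not,
then Lemma \ref{l:cross} applies to $wR$, $ws$ and $w\alpha$, and again
$s_\alpha s\in S$. Hence $S$ is empty or equal to $W$. By (\ref{e:v}) and
Lemma \ref{l:generic}(b), the hypothesis implies that $s_1\notin S$. Thus $S$
is empty, and $f=0$.
\qed

\end{document}
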